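\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}

\title{{\bf Eigenvectors of random graphs: Nodal domains by sampling}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dekel, Lee and Linial proved that for almost every graph in $G(n,p)$, with $p$ fixed, the two largest nodal domains of each eigenvector miss only a bounded number of vertices. We give a short elementary proof, for all $p\in(0,1)$ and for both weak and strong domains. The main step replaces an eigenvector by a random sample of its coordinates. The sample is an integer vector, and there are few enough of these to treat them all by Chernoff's inequality and a union bound. The proof gives a closed formula bounding the number of exceptional vertices. For $p=\frac12$ the bound is $40$.
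\end{abstract}

\section{Introduction}

Let $A$ be the adjacency matrix of a graph $G$. The signs of an eigenvector of $A$ divide $G$ into connected pieces called {\em nodal domains}. The name comes from the theory of the Laplacian on a manifold, where an eigenfunction far along in the spectrum may have many such pieces. Dekel, Lee and Linial \cite{DLL} discovered that dense random graphs behave quite differently: the number of nodal domains stays bounded throughout the spectrum. Since an eigenvector may vanish at some vertices, there are two versions of the definition.

\begin{definition}
Let $G=(V,E)$ be a graph and $f:V\to\R$. A {\em weak nodal domain} of $f$ is maximal among the connected sets $D\subseteq V$ such that $f\ge0$ on $D$ or $f\le0$ on $D$. A {\em strong nodal domain} is defined in the same way with strict inequalities.
\end{definition}

The proof in \cite{DLL} rests on a lower bound for the smallest singular value of a random rectangular matrix \cite{LPRTV}. Later authors obtained sharper conclusions with deeper tools. Arora and Bhaskara \cite{AB} used the semicircle law on short scales to show that every eigenvector but the first has exactly two weak domains. Nguyen, Tao and Vu \cite{NTV} showed that no coordinate vanishes, and Huang and Rudelson \cite{HR} showed that the two domains have nearly equal sizes in the bulk and at the edge of the spectrum. Rudelson's notes \cite{Rud} deduce the two-domain theorem from two substantial results, $\ell_\infty$ delocalization and no-gaps delocalization \cite{RV}.

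Our purpose is to prove the theorem of \cite{DLL} from first principles. Throughout, we fix $p\in(0,1)$ and put
\[
q=p(1-p),\qquad \gamma=\Big(\frac q{30}\Big)^3,\qquad
k=\left\lfloor\frac{\ln\gamma}{\ln(1-p)}\right\rfloor .
\]

\begin{theorem}\label{thm:main}
Asymptotically almost surely, every eigenvector $f$ of $G\sim G(n,p)$ has the following properties. At most $2k$ vertices lie outside the two largest weak nodal domains of $f$. At most $2k$ vertices with $f(v)\ne0$ lie outside the two largest strong nodal domains. There are at most $2k+2$ nodal domains of each kind.
\end{theorem}

For $p=\frac12$ we get $2k=40$, where \cite{DLL} reports $46$. Appendix~\ref{app} lists other values.

\subsection{Overview of the proof}

In $G(n,p)$, every set of linear size induces a subgraph that is connected apart from $O(1)$ vertices. So it suffices to show that every eigenvector $f$ but the first takes each sign $\Omega(n)$ times. The coordinates of $f$ nearly sum to zero, and Cauchy--Schwarz reduces the task to proving
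\begin{equation}\label{eq:goal}
\|f\|_1=\Omega(\sqrt n)\,\|f\|_2 .
\end{equation}
This is where the difficulty lies. Scale $f$ so that $\|f\|_1=m$, an integer that is a small multiple of $n$. Sample $m$ vertices with probabilities proportional to $|f|$, and let $z$ record the signed number of times each vertex is chosen. Then $\E z=f$. If $\lambda=O(\sqrt n)$ is the eigenvalue of $f$, then $(A-\lambda I)z$ is a sum of $m$ independent vectors of mean zero and length $O(\sqrt n)$, so its expected squared length is $O(mn)$. On the other hand, a union bound shows that $A-\lambda I$ stretches every possible sample by a factor $\Omega(\sqrt n)$. Hence $\|f\|_2^2=O(m)$, which is \eqref{eq:goal}.

Inequality \eqref{eq:goal} itself is known. It follows from \cite[Corollary 3.2]{DLL}, whose proof needs the singular value bound, its extension to a line of shifts, a block decomposition, and a further union bound over subsets of vertices. It also follows from the incompressibility of eigenvectors (see \cite[\S7]{OT} and \cite[\S8]{NTV}). The usual proof of that property tensorizes a small-ball estimate and then discretizes the vector, the eigenvalue and the shift caused by $\E A$. Sampling makes these steps unnecessary. The samples already form a finite set, and the estimate for a single sample is insensitive to both the eigenvalue and the shift. We also dispense with the preliminary polylogarithmic bound on the exceptional set in \cite{DLL}.

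The sampling device is Maurey's empirical method \cite{Pis}. Oliveira \cite{Oli} and Lecu\'e and Mendelson \cite[Lemma 2.7]{LM} used it to extend lower bounds on quadratic forms beyond sparse vectors, and the computation in Theorem~\ref{thm:l1} is theirs. We apply it to $A-\lambda I$ and observe that only integer vectors need to be checked. Livshyts \cite{Liv} uses random rounding to a lattice in a similar spirit. Characteristic functions are a classical tool for anti-concentration; see, e.g., \cite{Hal}. From \cite{DLL} we keep three ideas: finding independence in the edges across a cut, the near-orthogonality of $f$ to the constants, and the fact that a bounded set of vertices dominates most of the graph. None of the results cited in this introduction is assumed below.

\subsection{Preliminaries}

We identify functions on $V$ with vectors in $\R^n$. We write $e_u$ for the standard basis vectors, $\1$ and $J$ for the all-ones vector and matrix, and $\|\cdot\|$ for the operator norm. The eigenvalues of $A$ are $\lambda_1\ge\dots\ge\lambda_n$. A {\em non-first} eigenvector is any eigenvector whose eigenvalue is among $\lambda_2,\dots,\lambda_n$. ``Almost surely'' means with probability tending to $1$, and $n$ is always large in terms of $p$.

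We use two standard tail bounds for a sum $Y$ of independent random variables with $\E Y=\mu$ (see \cite[\S2]{McD}). {\em Hoeffding's inequality} says that if the summands lie in intervals of lengths $c_j$, then $\Pr(|Y-\mu|\ge t)\le2\exp(-2t^2/\sum c_j^2)$ for $t>0$. {\em Chernoff's inequality} says that if they lie in $[0,1]$, then $\Pr(Y\le\mu/2)\le e^{-\mu/8}$.

\section{Two properties of random adjacency matrices}

The first property is a crude form of the bound of F\"uredi and Koml\'os \cite{FK}. We include its textbook proof for completeness.

\begin{lemma}[Norm bound]\label{lem:norm}
Almost surely $\|A-pJ\|\le3\sqrt n$, and hence $|\lambda_i|\le3\sqrt n$ for all $i\ge2$.
\end{lemma}

\begin{proof}
Let $W=A-\E A=A-pJ+pI$. For a unit vector $x$, Hoeffding's inequality applied to $\langle x,Wx\rangle=\sum_{u<v}2x(u)x(v)W_{uv}$ gives $\Pr(|\langle x,Wx\rangle|\ge t)\le2e^{-t^2}$. By comparing volumes, the unit sphere has a $\frac14$-net $N$ with $|N|\le9^n$, and $\|W\|\le\max_{x\in N}|\langle x,Wx\rangle|+\frac12\|W\|$. Take $t=1.49\sqrt n$. Since $1.49^2>\ln9$, almost surely $\|A-pJ\|\le2t+p\le3\sqrt n$. The eigenvalue bound follows from Weyl's inequality, because $pJ$ has eigenvalues $pn,0,\dots,0$.
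\end{proof}

The second property concerns a finite set of vectors. From now on, let $m=\lceil q^2n/50\rceil$.

\begin{lemma}[Short integer vectors are stretched]\label{lem:integer}
Almost surely, for all $z\in\Z^n$ with $\|z\|_1\le m$ and all $\lambda\in\R$,
\[
\|(A-\lambda I)z\|_2^2\ge\frac{qn}5\,\|z\|_2^2 .
\]
\end{lemma}

\begin{proof}
Fix such a $z\ne0$. Put $x=z/\|z\|_2$ and $T=\{v:z(v)=0\}$, so that $|T|\ge n-m\ge4n/5$. For $v\in T$, the $v$-th coordinate of $(A-\lambda I)x$ is
\[
X_v=\sum_{u\notin T}A_{vu}\,x(u),
\]
whatever $\lambda$ is. These variables involve disjoint sets of potential edges, so they are independent. Since $X_v^2\ge\sin^2X_v$, it is enough to show that $Y=\sum_{v\in T}\sin^2X_v$ is at least $qn/5$.

Using $\sin^2t\ge\frac23t^2$ for $|t|\le1$, and then $q\le\frac14$, we get
\[
\big|\E e^{2iX_v}\big|=\prod_u\big|1-p+pe^{2ix(u)}\big|
=\prod_u\big(1-4q\sin^2x(u)\big)^{1/2}\le e^{-4q/3}\le1-q .
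\]
Thus $\E\sin^2X_v=\frac12(1-\E\cos2X_v)\ge q/2$, and $\E Y\ge2qn/5$. By Chernoff's inequality,
\[
\Pr(Y<qn/5)\le e^{-qn/20}.
\]

The positive and negative parts of $z$ form a list of $2n$ nonnegative integers with sum at most $m$. So the number of choices for $z$ is at most
\[
\binom{2n+m}{m}\le\Big(\frac{3en}{m}\Big)^m\le\Big(\frac{150e}{q^2}\Big)^m\le e^{qn/22}.
\]
The last step holds because $q\ln(150e/q^2)$ increases on $(0,\frac14]$ and is below $2.2$ at $q=\frac14$. A union bound finishes the proof.
\end{proof}

\section{Nodal domains}

\subsection{Eigenvectors are spread out}

In this subsection $G$ is a fixed graph satisfying the conclusions of Lemmas~\ref{lem:norm} and~\ref{lem:integer}. The only randomness is in the sampling.

\begin{theorem}[Large $\ell_1$ norm]\label{thm:l1}
Every non-first eigenvector $f$ satisfies $\displaystyle\|f\|_1^2\ge\frac{q^3n}{2500}\,\|f\|_2^2$.
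\end{theorem}

\begin{proof}
Let $\lambda$ be the eigenvalue of $f$, put $B=A-\lambda I$, and scale $f$ so that $\|f\|_1=m$. Let $\xi_1,\dots,\xi_m$ be independent random vectors, each equal to $\operatorname{sign}(f(u))\,e_u$ with probability $|f(u)|/m$. Then $z=\xi_1+\dots+\xi_m$ is an integer vector with $\|z\|_1\le m$, and $\E z=f$.

The vectors $B\xi_j$ are independent and have mean $Bf/m=0$. Also $\|Be_u\|_2^2=\deg(u)+\lambda^2\le10n$ for every $u$. Jensen's inequality and Lemma~\ref{lem:integer} now give
\[
\frac{qn}5\,\|f\|_2^2\le\frac{qn}5\,\E\|z\|_2^2\le\E\|Bz\|_2^2
=\sum_{j=1}^m\E\|B\xi_j\|_2^2\le10mn .
\]
So $\|f\|_2^2\le50m/q$, and $\|f\|_1^2/\|f\|_2^2\ge qm/50\ge q^3n/2500$.
\end{proof}

\begin{corollary}\label{cor:signs}
Every non-first eigenvector $f$ is positive on at least $2\gamma n$ vertices and negative on at least $2\gamma n$ vertices.
\end{corollary}

\begin{proof}
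Let $\|f\|_2=1$ and $Af=\lambda f$. Taking norms in $p\langle f,\1\rangle\1=\lambda f-(A-pJ)f$ gives $|\langle f,\1\rangle|\le6/p$. For $P=\{v:f(v)>0\}$, Cauchy--Schwarz and Theorem~\ref{thm:l1} yield
\[
\sqrt{|P|}\ge\sum_{v\in P}f(v)=\frac{\|f\|_1+\langle f,\1\rangle}2\ge\frac{\sqrt{q^3n}}{100}-\frac3p .
\]
Hence $|P|\ge(1-o(1))\,q^3n/10^4\ge2\gamma n$. The same applies to $-f$.
\end{proof}

\subsection{Counting the exceptional vertices}

The remaining ingredient does not involve eigenvectors.

\begin{lemma}\label{lem:giant}
Almost surely, for every $S\subseteq V$ with $|S|\ge2\gamma n$, one component of the induced subgraph $G[S]$ contains all but at most $k$ vertices of $S$.
\end{lemma}

\begin{proof}
For a fixed set $U$ of $k+1$ vertices, each vertex outside $U$ independently has no neighbor in $U$ with probability $(1-p)^{k+1}<\gamma$. By Hoeffding's inequality and a union bound over at most $n^{k+1}$ sets, almost surely every such $U$ has fewer than $\gamma n$ common non-neighbors. Assume this holds.

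If $X$ is a union of components of $G[S]$, then all vertices of $S\setminus X$ are common non-neighbors of $X$. Therefore
\[
|X|\le|S|/2\quad\Longrightarrow\quad|X|\le k .
\]
Collect the components of size at most $|S|/2$ one at a time. Each has at most $k$ vertices. Adding one to a union of size at most $k$ gives a union of size at most $2k\le|S|/2$, and hence again of size at most $k$. So these components have at most $k$ vertices in total. What remains is a single component, since two components cannot both be larger than $|S|/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Almost surely $G$ is connected and satisfies the conclusions of Lemmas~\ref{lem:norm}, \ref{lem:integer} and~\ref{lem:giant}. By the Perron--Frobenius theorem, an eigenvector for $\lambda_1$ is everywhere positive or everywhere negative, so its only nodal domain is $V$.

Let $f$ be a non-first eigenvector. For strong domains put $S_+=\{f>0\}$ and $S_-=\{f<0\}$. For weak domains put $S_+=\{f\ge0\}$ and $S_-=\{f\le0\}$. In both cases, every nodal domain is a component of $G[S_+]$ or of $G[S_-]$. By Corollary~\ref{cor:signs} and Lemma~\ref{lem:giant}, each $G[S_\pm]$ has a component $D_\pm$ with $|S_\pm\setminus D_\pm|\le k$.

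The set $D_+$ contains at least $2\gamma n-k>k$ vertices with $f>0$. In particular it is not contained in $S_-$, so it is a nodal domain. Likewise $D_-$ is a nodal domain with more than $k$ vertices. Every other domain is a component lying in $S_+\setminus D_+$ or in $S_-\setminus D_-$. There are at most $2k$ of these, each with at most $k$ vertices. Thus $D_+$ and $D_-$ are the two largest domains, and they miss at most $2k$ vertices of $S_+\cup S_-$. This union is $V$ in the weak case and $\{f\ne0\}$ in the strong case.
\end{proof}

\subsection{Further directions}

Our argument does not recover the later result of \cite{AB} that there are no exceptional vertices. Lemma~\ref{lem:giant} uses only the size of $S$, and it is false with $0$ in place of $k$: a vertex together with its non-neighbors is a disconnected set of about $(1-p)n$ vertices.

\begin{question}
Is there an equally elementary way to exclude the remaining $O_p(1)$ exceptional vertices?
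\end{question}

\appendix

\section{Some numerical values}\label{app}

The table compares the bound of Theorem~\ref{thm:main} with values computed in \cite[Appendix A]{DLL}. Our constants have not been optimized.

\begin{center}
\begin{tabular}{|r|r|r|}
\hline
$p$ & $2k$ & \cite{DLL}\\
\hline
0.78 & 20 & 29\\
0.70 & 24 & 32\\
0.62 & 30 & 37\\
0.50 & 40 & 46\\
0.38 & 60 & 75\\
0.30 & 82 & 109\\
0.18 & 160 & 277\\
\hline
\end{tabular}
\end{center}

\end{document}
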